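# Slow purification of the monitored SYK model at every measurement rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Sachdev–Ye–Kitaev (SYK) model with time-independent couplings, whose $N$ occupation numbers are projectively measured at rate $\eta$. Above a critical rate of the order of the interaction strength, this system has been predicted to purify in a time of order $\ln N$. We prove that no such phase exists. For every fixed $\eta>0$, the Born-averaged purity tends to zero up to times that grow as a power of $N$. The proof uses neither replicas nor a random matrix substitute for the dynamics. It rests on rare sequences of closely spaced measurements, which make static couplings act at definite times, and on the Pauli principle, which limits what the measurement record reveals.

*Introduction —* Measurements extract entropy from a many-body system, while interactions hide information from the detector. Their competition can separate a mixed phase, which purifies exponentially slowly, from a pure phase, which purifies in a time logarithmic in the particle number [1–3]. The distinction appears only in nonlinear functions of the conditional state, weighted with Born probabilities. Most analytical work therefore supplies fresh randomness at every time step, through random matrices [4–7] or Brownian couplings [8, 9], and often relies on replicas as well.

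Much less is known for a fixed chaotic Hamiltonian. Altland, Buchhold, Diehl and Micklitz [10] studied the SYK model with interaction strength $J$ and measurement rate $\eta$. Neglecting the Hamiltonian, they found a purification time $t_{\rm p}\simeq\eta^{-1}\ln N$. Replacing it by Haar unitaries, they found an exponentially long one. An effective replica theory and small-system simulations led them to place a transition between these regimes near $J=2\eta$. A transition was also reported numerically for a related protocol [11].

The closest indication to the contrary is due to Giachetti and De Luca [12]. For spins with all-to-all Brownian couplings and weak measurements, they argued that the pure phase disappears in the physical replica limit and that purification is always exponentially slow. Their argument is a replica saddle point calculation, and it does not treat static couplings or projective measurements.

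In this paper we prove that the static SYK model under projective measurements has no pure phase. To our knowledge, this is the first rigorous power-law lower bound on its purification time at any fixed measurement rate. It is in particular valid in the regime $\eta\gg J$ where Ref. [10] predicts fast purification. The idea that anticommutation suppresses fluctuations with the SYK couplings is known in equilibrium [13]. Our task is to make it effective for a measured real-time evolution, in which the same couplings act at all times.

*Model —* We take $2N$ Majorana operators with $\chi_\mu^2=1$, acting on a space of dimension $D=2^N$, and

$$
H=\sum_{\mu<\nu<\kappa<\lambda}J_{\mu\nu\kappa\lambda}\,\chi_\mu\chi_\nu\chi_\kappa\chi_\lambda+i\sum_{\mu<\nu}h_{\mu\nu}\chi_\mu\chi_\nu .\tag{1}
$$

The couplings are independent centered Gaussians, constant in time. Their variances are $\sigma^2=6J^2/(2N)^3$ and $W^2/N$, respectively, and $W=0$ is allowed. For each mode $a=1,\dots,N$, the observable $O_a=i\chi_{2a-1}\chi_{2a}=\pm1$ is projectively measured at the times of an independent Poisson process of rate $\eta$. The observer knows the couplings, the times and the record $m$ of outcomes.

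Let $K_m$ be the time-ordered product of propagators and projectors on $[0,t]$. The maximally mixed initial state evolves to $Z_m=K_mK_m^\dagger/D$. The record has probability $\operatorname{tr}Z_m$, and the purity is $\tau_t=\operatorname{tr}Z_m^2/(\operatorname{tr}Z_m)^2$. Brackets denote the average over couplings, times and Born-distributed records. With $\|\cdot\|_p$ the Schatten norms,

$$
\langle\tau_t\rangle\le\langle\sqrt{\tau_t}\rangle=\mathbb E\sum_m\|Z_m\|_2 ,\tag{2}
$$

where $\mathbb E$ averages over couplings and times.

*Strong measurement —* At $H=0$ one obtains the law of Ref. [10]. Appendix C shows that its error obeys

$$
\Big|\langle\tau_t\rangle-\big(1-\tfrac12e^{-\eta t}\big)^N\Big|\le 6\sqrt N\,(J+W)\,t .\tag{3}
$$

Logarithmic purification thus holds if $\eta\gg(J+W)\sqrt N\ln N$. Our main result shows that it fails at every fixed ratio $\eta/J$.

**Theorem.** *Fix $J>0$, $W\ge0$ and $\eta_0>0$. There is a constant $C$ such that, for all $N\ge2$, all $t\ge0$ and all rates $\eta_0\le\eta\le JN^{1/48}$,*

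$$
\langle\tau_t\rangle\le\langle\sqrt{\tau_t}\rangle\le C\,\sqrt{1+Jt}\;N^{-1/288}.\tag{4}
$$

The time at which the average purity reaches any fixed positive value therefore satisfies

$$
Jt_{\rm p}\ge c\,N^{1/144}
$$

for large $N$, with $c>0$. By Markov's inequality, Eq. (4) also controls typical individual Hamiltonians. The von Neumann entropy is at least $-\ln\tau_t$, so by Jensen's inequality its average is at least $\frac1{144}\ln N-\ln(1+Jt)-2\ln C$.

The remaining sections prove the theorem. We set $J=1$ and $\delta=N^{-1/48}$, and let $C,c$ denote positive constants depending only on $W$ and $\eta_0$. We may assume that $N$ is large and $t\le\delta^{-1/3}$, since otherwise Eq. (4) is trivial.

*Extension in time —* Regard $K_m/\sqrt D$ as a vector in $R\otimes Q$, the product of the input and output spaces. Both of its reduced operators have the nonzero spectrum of $Z_m$. Suppose the evolution is continued beyond $t$ and further outcomes are recorded. The new reduced operators on $R$ then sum to the old one, so by the triangle inequality the right side of Eq. (2) cannot decrease. The same holds for a continuation to negative times, with $R$ and $Q$ exchanged, because our Kraus operators also obey $\sum_mK_mK_m^\dagger=1$.

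We first use this freedom to round $t$ up to $\ell\delta$, with an integer $\ell\ge1$. We then extend the evolution to $[-3\delta,t+4\delta]$, using independent copies $H'$ and $H''$ of the Hamiltonian before $0$ and after $t$. The extended Kraus operator, divided by $\sqrt D$, is treated as a vector

$$
\Psi_m\in\mathcal R\otimes\mathcal Q,\qquad \mathcal R=L^2(H')\otimes R,\qquad \mathcal Q=Q\otimes L^2(H'').
$$

Here $L^2(H')$ is the space of square-integrable functions of the Gaussian couplings of $H'$. A partial trace over this space is an average over those couplings, so the preceding argument still applies.

From now on $Z_m$ denotes the reduced operator of $\Psi_m$ on $\mathcal R$, and it suffices to bound $\mathbb E\sum_m\|Z_m\|_2$. At fixed measurement times, the family $\Psi=(\Psi_m)$ is a unit vector for the norm that sums over records and averages over all couplings.

*Rare measurement sequences —* Call $((b-1)\delta,b\delta)$ *slot* $b$. For each $b=-1,\dots,\ell+1$ we look for modes that are measured once within $\delta^3$ of each of the times

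$$
(b-1)\delta,\qquad(b+1)\delta,\qquad(b+2)\delta,
$$

and at no other time in the span of these three windows. Up to errors $\delta^3$, the first two measurements enclose slots $b$ and $b+1$. We call this the *main interval* of the mode. The last two enclose slot $b+2$, its *guard interval*.

A given mode has this pattern with probability

$$
(2\eta\delta^3)^3e^{-\eta(3\delta+2\delta^3)}\ge c\,\delta^9 .
$$

Divide the modes into $\ell+3$ groups of nearly equal size, one for each $b$. Since $\ell\le C\delta^{-4/3}$, group $b$ contains on average at least $cN\delta^{31/3}=cN^{226/288}$ modes with pattern $b$. Put $A=\lceil N^{221/288}\rceil$. By a Chernoff bound, with probability at least $1-Ce^{-cN^{3/4}}$ we can choose disjoint sets $\mathcal A_b$, each consisting of $A$ modes with pattern $b$. The exceptional event is negligible in Eq. (4). We fix measurement times for which these sets exist.

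Write $\gamma_a=\chi_{2a}$. For $0\le b\le\ell+1$ consider quadruples

$$
S=(a_0;a_1,a_2,a_3),\qquad a_0\in\mathcal A_{b-1},\quad a_1,a_2,a_3\in\mathcal A_b ,
$$

with distinct entries. Let $\sigma g_S$ be the coefficient of $\Gamma_S=\gamma_{a_0}\gamma_{a_1}\gamma_{a_2}\gamma_{a_3}$ in the Hamiltonian that acts in slot $b$. This is $H'$ for $b=0$, $H''$ for $b=\ell+1$, and $H$ otherwise. The standard Gaussian $g_S$ is antisymmetric in $a_1,a_2,a_3$.

Given a record, call a mode of $\mathcal A_b$ *active* if its three outcomes have the form $(z,-z,-z)$. Such a mode changes its occupation in the main interval and not in the guard interval. Let $\mathbf g_b$ be the collection of those $g_S$, with $a_1<a_2<a_3$, whose four modes are active. The selection depends on $m$, but for each $m$ it is a fixed set of independent Gaussian coordinates.

The purpose of this construction is to give static couplings a definite time. If $\Gamma_S$ acts in slot $b$, it produces exactly the four recorded changes. If it acts in another slot, other terms of the Hamiltonian must supply at least two changes in short intervals, at a cost $\delta^2$ in amplitude. The expected number of terms from $\mathbf g_b$ that act is then close to

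$$
k=A\binom A3\sigma^2\delta^2\asymp N^{1/36}=\delta^{-4/3}.\tag{5}
$$

*Exchange symmetry —* A mode of $\mathcal A_b$ can be flipped in slot $b$ or in slot $b+1$, with the same record. Exchanging the roles of two such modes reverses the sign of the amplitude. We now state this precisely.

The Hermite expansion identifies $L^2(\mathbf g_b)$ with a boson Fock space. Its annihilation operators are $\partial_S=\partial/\partial g_S$, and its number operator is $n_b=\sum_S\partial_S^\dagger\partial_S$, summed over the couplings in $\mathbf g_b$. Let $V_b$ be the vector space with one basis vector for each active mode of $\mathcal A_b$. The one-boson space of $\mathbf g_{b+1}$ is then $V_b\otimes\Lambda^3V_{b+1}$, and we embed the $n$-boson sector in its $n$-fold tensor power.

Collect the derivatives with respect to $\mathbf g_b$ into the tensor

$$
T_b=\big(6^{-1/2}\,\partial_S\Psi\big)_S ,
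$$

where $S$ runs over ordered quadruples of active modes and components with a repeated index are zero. In the sector $n_{b+1}=n$, this tensor has $n+3$ factors $V_b$ of interest. Three carry the indices $a_1,a_2,a_3$, and $n$ carry the first indices $v_1,\dots,v_n$ of the bosons of $\mathbf g_{b+1}$. Let $\Pi_b$ antisymmetrize these $n+3$ factors. Appendix A proves

$$
\|T_b\|^2\le Ck,\qquad \big\|\mathbb 1(n_b<k/2)\,\Psi\big\|^2\le C/k\qquad(0\le b\le\ell+1),\tag{6}
$$

$$
\|(1-\Pi_b)T_b\|^2\le C/k\qquad(0\le b\le\ell).\tag{7}
$$

We discard the components with few bosons and set

$$
\tilde\Psi=\prod_{b=0}^{\ell+1}\mathbb 1(n_b\ge k/2)\,\Psi,\qquad \|\Psi-\tilde\Psi\|^2\le C\ell/k .\tag{8}
$$

The derivative tensor $\tilde T_b$ of $\tilde\Psi$ is obtained from $T_b$ by number projections, which commute with $\Pi_b$. It therefore obeys the same two norm bounds as $T_b$.

The Pauli principle enters through the small overlap between antisymmetric and product vectors. Let $w$ carry the three factors $a_1,a_2,a_3$, and let $\psi$ carry the bosons of $\mathbf g_{b+1}$, with $n_{b+1}\ge k/2$. Both may carry further tensor factors of their own. Appendix B gives $\|\Pi_b(w\otimes\psi)\|\le(6/k)\|w\|\|\psi\|$. Hence, for any tensor $T$,

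$$
|\langle w\otimes\psi|T\rangle|\le\|w\|\,\|\psi\|\Big(\frac6k\|T\|+\|(1-\Pi_b)T\|\Big).\tag{9}
$$

*Information in the record —* We next show that the state on $\mathcal R$ hardly depends on $\mathbf g=(\mathbf g_1,\dots,\mathbf g_\ell)$. Fix the record and all couplings of $H$ outside $\mathbf g$. Denote the sum over records, together with the average over these remaining couplings, by $\mathbb E_x$. Let $\tilde Z(\mathbf g)$ be the reduced operator of $\tilde\Psi$ on $\mathcal R$, and let $\bar Z=\mathbb E_{\mathbf g}\tilde Z$.

Let $\phi$ have independent standard complex Gaussian components in an orthonormal basis of $\mathcal R$. Contraction with $\phi$ is well defined in mean square and preserves squared norms on average. Put

$$
\psi=\langle\phi|\tilde\Psi\rangle\in\mathcal Q,\qquad p(\mathbf g)=\|\psi\|^2=\langle\phi|\tilde Z|\phi\rangle .
$$

We reveal the couplings in the order of their slots. Let $p_b(\mathbf g_1,\dots,\mathbf g_b)$ be the average of $p$ over $\mathbf g_{b+1},\dots,\mathbf g_\ell$. Thus $p_\ell=p$ and $p_0=\langle\phi|\bar Z|\phi\rangle$.

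At fixed $\mathbf g_1,\dots,\mathbf g_b$, regard $\psi$ as a vector in $L^2(\mathbf g_{b+1},\dots,\mathbf g_\ell)\otimes\mathcal Q$, so that its squared norm is $p_b$. This space contains the Fock space of $\mathbf g_{b+1}$ as a factor. That is true also for $b=\ell$, because $\mathcal Q$ contains $L^2(H'')$. With $T=\langle\phi|\tilde T_b\rangle$, the gradient in $\mathbf g_b$ satisfies

$$
|\nabla_b\sqrt{p_b}|^2\le\sum_S\frac{|\langle\psi|\partial_S\psi\rangle|^2}{\|\psi\|^2}
=\sup_{\|w\|=1}\frac{|\langle w\otimes\psi|T\rangle|^2}{\|\psi\|^2}
\le\frac{72}{k^2}\|T\|^2+2\|(1-\Pi_b)T\|^2 .\tag{10}
$$

The last step is Eq. (9). The couplings of the next slot, which are still unrevealed, thus suppress the sensitivity to those of the present slot.

Write $\operatorname{Ent}f=\mathbb E[f\ln f]-\mathbb Ef\ln\mathbb Ef$. For standard Gaussian variables in any dimension, the logarithmic Sobolev inequality states that $\operatorname{Ent}f\le2\,\mathbb E|\nabla\sqrt f|^2$ [14]. Since $p_{b-1}=\mathbb E_{\mathbf g_b}p_b$, the entropies telescope:

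$$
\operatorname{Ent}_{\mathbf g}p=\sum_{b=1}^\ell\mathbb E_{\mathbf g}\operatorname{Ent}_{\mathbf g_b}p_b\le2\sum_{b=1}^\ell\mathbb E_{\mathbf g}|\nabla_b\sqrt{p_b}|^2 .
$$

Averaging Eq. (10) over $\phi$, $x$ and $\mathbf g$ restores the full norms in Eqs. (6) and (7). We obtain

$$
\mathbb E_x\mathbb E_\phi\operatorname{Ent}_{\mathbf g}p\le C\ell/k .\tag{11}
$$

Pinsker's inequality gives $\mathbb E_{\mathbf g}|p-p_0|\le(2p_0\operatorname{Ent}_{\mathbf g}p)^{1/2}$. Moreover $\mathbb E_x\mathbb E_\phi\,p_0=\|\tilde\Psi\|^2\le1$. By Cauchy–Schwarz,

$$
\mathbb E_x\mathbb E_\phi\mathbb E_{\mathbf g}\,\big|\langle\phi|\tilde Z-\bar Z|\phi\rangle\big|\le C\sqrt{\ell/k}.
$$

Every Hermitian trace-class operator $\Delta$ obeys $\|\Delta\|_2\le4\,\mathbb E_\phi|\langle\phi|\Delta|\phi\rangle|$ (Appendix C). Therefore

$$
\mathbb E_x\mathbb E_{\mathbf g}\|\tilde Z-\bar Z\|_2\le C\sqrt{\ell/k}.\tag{12}
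$$

*Purity —* It remains to show that $\bar Z$ is highly mixed. At fixed $x$, it is the reduced operator of $\tilde\Psi$ for the cut between $\mathcal R$ and $L^2(\mathbf g)\otimes\mathcal Q$. The bosons of $\mathbf g_0$ lie on the first side of this cut and those of $\mathbf g_1$ on the second. Their exchange symmetry forces entanglement across it.

The map $U=(6^{-1/2}\partial_S\,n_0^{-1/2})_S$, with $S$ labelling the couplings $\mathbf g_0$ as in $T_0$, acts on $\mathcal R$ alone. It is an isometry on the subspace $n_0\ge1$. Furthermore $U\tilde\Psi=(n_0+1)^{-1/2}\tilde T_0$, where $n_0+1\ge k/2$ on the support of $\tilde T_0$.

Let $r$ and $\psi$ be the normalized leading Schmidt vectors of $\tilde\Psi$. They inherit $n_0\ge k/2$ and $n_1\ge k/2$, respectively. Equation (9) with $w=Ur$ gives

$$
\|\bar Z\|_\infty^{1/2}=|\langle Ur\otimes\psi|U\tilde\Psi\rangle|\le\frac6k\|\tilde\Psi\|+\sqrt{\frac2k}\,\|(1-\Pi_0)\tilde T_0\| ,
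$$

with norms taken at fixed $x$. Squaring and using Eq. (7), we find $\mathbb E_x\|\bar Z\|_\infty\le C/k^2$. Since $\|\bar Z\|_2^2\le\|\bar Z\|_\infty\operatorname{tr}\bar Z$, Cauchy–Schwarz yields

$$
\mathbb E_x\|\bar Z\|_2\le C/k .\tag{13}
$$

Finally, $\mathbb E_x\mathbb E_{\mathbf g}\|Z-\tilde Z\|_1\le2\|\Psi-\tilde\Psi\|$. Adding the contributions of Eqs. (8), (12) and (13),

$$
\mathbb E\sum_m\|Z_m\|_2\le C\sqrt{\ell/k}\le C\sqrt{(1+t)\,\delta^{1/3}} .
$$

With $\delta^{1/3}=N^{-1/144}$, this proves the theorem. ∎

*Conclusions —* For the projectively measured SYK model, the limits of large particle number and large measurement rate do not commute. If $\eta\to\infty$ first, purification takes a time $\eta^{-1}\ln N$. At any fixed $\eta$ it takes at least a power of $N$, with or without a quadratic term in the Hamiltonian. The logarithmic regime of Ref. [10] is therefore not a phase of this model. The obstruction is that the record shows which modes have flipped, but neither exactly when nor with which partners. Fermionic interference between these alternatives keeps the state mixed.

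The result has several limitations. The exponents are small and have not been optimized, so the theorem says nothing about the sizes accessible to exact diagonalization. We have not proved an exponential purification time or an extensive entropy, and a transition between two slow regimes is not excluded. Because the proof uses closely spaced projective measurements, it does not cover the diffusive monitoring simulated in Ref. [10].

Rates between $JN^{1/48}$ and $J\sqrt N\ln N$ also remain open. Heuristically, about $NJ^2/\eta^2$ flips have occurred but are not yet recorded at any instant. This suggests a crossover at $\eta\sim J\sqrt N$, which in small systems would resemble a transition at $\eta\sim J$.

## Appendix A: Derivation of Eqs. (6) and (7) in the main text

In this appendix we estimate the first two derivatives of $\Psi$ with respect to the selected couplings. We then convert these estimates into statements about boson numbers and exchange symmetry. Measurement times are fixed throughout. The total duration is $t_*=t+7\delta\le C/\delta$.

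*Operator insertions —* For an operator $X$ depending on the couplings, let $|X|_p=(\mathbb E\operatorname{tr}|X|^p/D)^{1/p}$. Denote by $\Psi[X_1(s_1),\dots,X_r(s_r)]$ the vector obtained by inserting $X_i$ into the Kraus operator at time $s_i$. Then

$$
\big\|\Psi[X_1(s_1),\dots,X_r(s_r)]\big\|\le\prod_{i=1}^r|X_i|_{2r}.\tag{A1}
$$

To see this, replace each pair of measurement projectors $P_\pm$ by the unitary $P_+\otimes1+P_-\otimes\sigma^x$, acting on the system and a fresh qubit. Different records then multiply different Pauli strings, which are orthogonal. The left side of Eq. (A1) is therefore the norm $|\cdot|_2$ of a product of unitaries and insertions on the enlarged space. Hölder's inequality proves the claim. It holds for any Hermitian time-dependent Hamiltonian, and restricting the set of records can only reduce the norm.

Let $X$ be a sum of terms of the Hamiltonian, each multiplied by a number in $[-1,1]$. By Wick's theorem, $|X|_{2r}^2$ is at most an $r$-dependent constant times the total variance of these terms. We need two such variances:

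- The terms involving $j$ prescribed modes have total variance $O(N^{1-j})$.
- The terms containing both Majoranas of one prescribed mode have total variance $O(N^{-1})$.

Duhamel's formula gives

$$
\partial_S\Psi=-i\sigma\!\int\! ds\,\Psi[\Gamma_S(s)],\qquad
\partial_S\partial_{S'}\Psi=-\sigma^2\!\iint\! ds\,ds'\,\Psi[\Gamma_S(s),\Gamma_{S'}(s')].\tag{A2}
$$

Each integral covers the entire period in which the corresponding Hamiltonian acts. In particular, $\|\partial_S\partial_{S'}\Psi\|\le\sigma^2t_*^2$ for all $S,S'$.

*Cost of an additional flip —* Consider one quadruple $S$, or two quadruples $S,S'$ on eight distinct modes. For each main or guard interval $I$ of one of these modes $a$, introduce a parameter $\lambda_I\in[-1,1]$. During $I$, multiply every term of the Hamiltonian that anticommutes with $O_a$ by $\lambda_I$.

Let $F(\lambda)$ be the resulting integrand of Eq. (A2), restricted to records in which all these modes are active. The inserted operators are not rescaled. The physical integrand is $F(1)$.

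Every derivative of $F$ of order $r\le8$ has norm at most $C\delta^r$. Indeed, it is a finite sum of time integrals of insertions $\partial_{\lambda_{I_1}}\cdots\partial_{\lambda_{I_j}}H$, whose orders $j$ add up to $r$. Such an insertion vanishes unless the intervals are distinct and overlap, in which case they belong to $j$ different modes. Its norm is then at most $CN^{-(j-1)/2}\le C\delta^{j-1}$, and it is integrated over a time at most $3\delta$. Equation (A1) gives the assertion.

Reversing the sign of $\lambda_I$ amounts to conjugating the Hamiltonian with $O_a$ during $I$. The operator $O_a$ commutes with all projectors and anticommutes with an inserted $\gamma_a$. At the two ends of $I$ it is replaced by the measured outcomes. Hence $F$ is even in $\lambda_I$ if $I$ is a main interval containing the insertion of $\gamma_a$, or a guard interval not containing it. Otherwise $F$ is odd in $\lambda_I$.

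If $F$ is odd in $r$ variables, $F(1)$ equals the average of the corresponding mixed derivative over $[-1,1]^r$. If $F$ is even in all variables, its gradient vanishes at zero. In these two cases we obtain, respectively,

$$
\|F(1)\|\le C\delta^r,\qquad \|F(1)-F(0)\|\le C\delta^2 .\tag{A3}
$$

Let $S$ belong to slot $b$. Exclude times within $\delta^3$ of the boundaries of slots $b-1$, $b$ and $b+1$. For the other insertion times $s$, the following intervals give odd variables.

| Position of $s$ | Odd intervals | $r(s)$ |
|---|---|---|
| slot $b$ | none | 0 |
| slot $b+1$ | main and guard intervals of $a_0$ | 2 |
| slot $b-1$ | main intervals of $a_1,a_2,a_3$ | 3 |
| elsewhere | at least the four main intervals | 4 |

On the excluded set, of length at most $8\delta^3$, we put $r(s)=0$. Let $B_b$ be slot $b$ with the excluded times removed. Then

$$
\int_{s\notin B_b}\delta^{r(s)}ds\le\delta^3+\delta^4+t_*\delta^4+8\delta^3\le C\delta^3 .
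$$

For two quadruples on distinct modes the exponents $r$ add. In Eq. (A2) we may therefore restrict each time to its set $B_b$ and replace $F(1)$ by $F(0)$. The error is $O(\sigma\delta^3)$ for the first derivative and $O(\sigma^2\delta^4)$ for the second.

*Decoupled evolution —* At $\lambda=0$, each $O_a$ under consideration is conserved in its two intervals, except at the insertion. With the insertions in their own slots, these modes are active in every record of nonzero amplitude. Thus $\|F(0)\|=1$.

Within its main interval, $\gamma_a$ commutes with the projectors of the other modes. It also commutes with all remaining terms of the Hamiltonian, except those containing both Majoranas of $a$. By Eq. (A1), it can be moved within this interval with error $O(\delta N^{-1/2})\le C\delta^2$, acquiring a minus sign whenever it passes another inserted Majorana. In particular, for a single quadruple $F(0)$ is independent of $s\in B_b$ up to $O(\delta^2)$.

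Let $\mathbb 1_S$ restrict to records in which the modes of $S$ are active. For quadruples on distinct modes we have shown

$$
\|\mathbb 1_S\partial_S\Psi\|=\sigma\delta\,\big(1+O(\delta^2)\big),\qquad
\|\mathbb 1_S\mathbb 1_{S'}\partial_S\partial_{S'}\Psi\|\le\sigma^2\delta^2\big(1+O(\delta^2)\big).\tag{A4}
$$

Now let $S$ belong to slot $b$ and $S'=(v;u_1,u_2,u_3)$ to slot $b+1$. Both $a_1$ and $v$ lie in $\mathcal A_b$. Exchanging them produces admissible quadruples $\hat S,\hat S'$ on the same eight modes, with the same parameters $\lambda_I$.

The main intervals of $a_1$ and $v$ contain both insertion times, so at $\lambda=0$ we may move each of $\gamma_{a_1},\gamma_v$ to the position of the other. This transposes two of eight anticommuting factors and gives the sign $-1$. The leading terms therefore cancel in

$$
\big\|\mathbb 1_S\mathbb 1_{S'}\big(\partial_S\partial_{S'}+\partial_{\hat S}\partial_{\hat S'}\big)\Psi\big\|\le C\sigma^2\delta^4 .\tag{A5}
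$$

For given slots, at most $CA^7$ pairs of quadruples have a repeated index. Their total contribution to a sum of squared second derivatives is at most

$$
CA^7\sigma^4t_*^4\le Ck^2\,\frac{t_*^4}{A\delta^4}\le Ck^2\delta^4 ,\tag{A6}
$$

because $t_*\le C/\delta$ and $A\ge\delta^{-12}$.

*Boson numbers —* The expectations of $n_b$ and $n_b(n_b-1)$ in $\Psi$ are the sums of the squared norms of the first and second derivatives with respect to $\mathbf g_b$. Equations (5), (A4) and (A6) give

$$
\|T_b\|^2=\langle\Psi|n_b|\Psi\rangle=k\big(1+O(\delta^2)\big),\qquad
\langle\Psi|n_b(n_b-1)|\Psi\rangle\le k^2\big(1+O(\delta^2)\big).
$$

Hence $\langle\Psi|(n_b-k)^2|\Psi\rangle\le k+Ck^2\delta^2$. Chebyshev's inequality and $\delta^2\le C/k$ prove Eq. (6).

*Antisymmetry —* In the sector $n_{b+1}=n$, let $P_{a_1,j}$ transpose the factor $a_1$ with one of the other $n+2$ factors $j$ on which $\Pi_b$ acts. The sum of these transpositions is a Jucys–Murphy element, whose eigenvalues are integers in every representation of the symmetric group [15].

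The operator $\sum_j(1+P_{a_1,j})$ is therefore nonnegative with integer spectrum. Since the transpositions generate the group, its kernel consists of the totally antisymmetric tensors. Thus

$$
1-\Pi_b\le\sum_j\big(1+P_{a_1,j}\big).
$$

The terms $j=a_2,a_3$ annihilate $T_b$. The remaining $n$ terms have equal expectations by Bose symmetry, so in this sector

$$
\|(1-\Pi_b)T_b\|^2\le\frac n2\,\|(1+P_{a_1,v_1})T_b\|^2 .
$$

The annihilation operator $\partial_{S'}$ acts on an $n$-boson tensor by fixing the first boson to $S'$ and multiplying by $\sqrt n$. Summing over sectors and records, we obtain

$$
\|(1-\Pi_b)T_b\|^2\le\frac1{12}\sum_{S,S'}\big\|\mathbb 1_S\mathbb 1_{S'}\big(\partial_S\partial_{S'}+\partial_{\hat S}\partial_{\hat S'}\big)\Psi\big\|^2 .
$$

Here $S$ runs over ordered quadruples and $S'$ over quadruples with $u_1<u_2<u_3$. Derivatives with a repeated index inside one quadruple are zero. By Eqs. (A5) and (A6), the right side is at most

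$$
CA^8\sigma^4\delta^8+Ck^2\delta^4\le Ck^2\delta^4 .
$$

Since $k\asymp\delta^{-4/3}$, this is at most $C/k$, which proves Eq. (7).

## Appendix B: Overlap of antisymmetric and product states

We show that for $w\in V^{\otimes3}$ and $\psi\in V^{\otimes n}$, with $n\ge1$, the antisymmetrizer $\Pi$ obeys

$$
\|\Pi(w\otimes\psi)\|\le\frac3n\,\|w\|\,\|\psi\| .\tag{B1}
$$

This is a form of the classical bounds of Yang and Bell on fermionic density matrices [16]. We include a proof to fix the constant.

Antisymmetrizing $w$ and $\psi$ separately leaves the left side unchanged and does not increase their norms. We may thus take them antisymmetric and normalized. More generally, let $w$ have $q$ factors. There are $\binom qj\binom nj\,q!\,n!$ permutations that move exactly $j$ factors of $w$ into the positions of $\psi$. Each contributes to $\Pi$ in the same way as a product of $j$ transpositions between the two groups. Therefore

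$$
\binom{n+q}q\|\Pi(w\otimes\psi)\|^2=\sum_j(-1)^j\binom qj\binom nj\operatorname{tr}\big(\rho_j^w\rho_j^\psi\big),\tag{B2}
$$

where $\rho_j$ denotes the $j$-particle reduced density matrix of unit trace. The terms with odd $j$ are nonpositive and can be dropped.

Let $M_n$ be the maximum of $\binom n2\|\rho_2^\psi\|_\infty$ over antisymmetric unit vectors with $n$ factors, and put $M_0=M_1=0$. The number $\|\rho_2^\psi\|_\infty$ is the largest squared overlap of $\psi$ with a product of unit vectors on $2$ and $n-2$ factors. It is thus bounded by the squared norm of the antisymmetrized product. Equation (B2) with $q=2$ gives $M_n\le1+M_{n-2}$, and hence $M_n\le n/2$.

For $q=3$, Eq. (B2) now yields

$$
\|\Pi(w\otimes\psi)\|^2\le\frac{1+3M_n}{\binom{n+3}3}\le\frac{9n+6}{(n+1)(n+2)(n+3)}\le\frac9{n^2}.
$$

Additional tensor factors of $w$ and $\psi$ are included by expanding each in an orthonormal basis and summing the squared inequalities. Different values of $n$ are orthogonal and are summed in the same way. For $n\ge k/2$ this gives the bound used in Eq. (9).

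## Appendix C: Two norm estimates

*Gaussian test vectors —* Let $\Delta$ be Hermitian and of trace class, with eigenvalues $d_i$. Then $X=\langle\phi|\Delta|\phi\rangle$ has the law of $\sum_id_ie_i$, where the $e_i$ are independent exponential variables of mean one. If $X'$ is an independent copy, $X-X'$ has the law of $\sum_id_i\epsilon_ie_i$ with independent random signs $\epsilon_i$. Jensen's inequality gives

$$
2\,\mathbb E|X|\ge\mathbb E|X-X'|\ge\mathbb E|Y|,\qquad Y=\sum_id_i\epsilon_i .
$$

Since $\mathbb EY^2=\|\Delta\|_2^2$ and $\mathbb EY^4\le3\|\Delta\|_2^4$, Hölder's inequality implies $\mathbb E|Y|\ge\|\Delta\|_2/\sqrt3$. Hence $\|\Delta\|_2\le4\,\mathbb E|X|$.

*Derivation of Eq. (3) —* Here we use the original evolution on $[0,t]$, and a superscript $0$ refers to $H=0$. In that case a mode contributes a factor $1/2$ to the purity if it is unmeasured, which has probability $e^{-\eta t}$, and a factor $1$ otherwise. This gives the reference value in Eq. (3).

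Duhamel's formula and Eq. (A1) give $\|\Psi-\Psi^0\|\le t\,|H|_2$, with $|H|_2^2\le N(J^2/2+2W^2)$. It follows that

$$
\mathbb E\sum_m\|Z_m-Z_m^0\|_1\le2t\,|H|_2 .
$$

The Born-weighted purity is the sum over records of $\operatorname{tr}Z^2/\operatorname{tr}Z$. The gradient of this function is $2\rho-\operatorname{tr}\rho^2$, where $\rho=Z/\operatorname{tr}Z$, and has operator norm at most $2$. The averaged purities therefore differ by at most $4t\,|H|_2\le6\sqrt N(J+W)t$.

## References

1. B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X **9**, 031009 (2019).
2. Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B **98**, 205136 (2018).
3. M. J. Gullans and D. A. Huse, Phys. Rev. X **10**, 041020 (2020).
4. L. Fidkowski, J. Haah, and M. B. Hastings, Quantum **5**, 382 (2021).
5. V. B. Bulchandani, S. L. Sondhi, and J. T. Chalker, *Random-matrix models of monitored quantum circuits*, arXiv:2312.09216.
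6. A. De Luca, C. Liu, A. Nahum, and T. Zhou, *Universality classes for purification in nonunitary quantum processes*, arXiv:2312.17744.
7. F. Gerbino, P. Le Doussal, G. Giachetti, and A. De Luca, *A Dyson Brownian motion model for weak measurements in chaotic quantum systems*, arXiv:2401.00822.
8. G. Bentsen, S. Sahu, and B. Swingle, *Measurement-induced purification in large-N hybrid Brownian circuits*, arXiv:2104.07688.
9. S.-K. Jian, C. Liu, X. Chen, B. Swingle, and P. Zhang, Phys. Rev. Lett. **127**, 140601 (2021).
10. A. Altland, M. Buchhold, S. Diehl, and T. Micklitz, *Dynamics of measured many-body quantum chaotic systems*, arXiv:2112.08373.
11. S. Haldar and A. J. Brady, *A numerical study of measurement-induced phase transitions in the Sachdev-Ye-Kitaev model*, arXiv:2301.05195.
12. G. Giachetti and A. De Luca, *Elusive phase transition in the replica limit of monitored systems*, arXiv:2306.12166.
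13. E. R. Anschuetz, C.-F. Chen, B. T. Kiani, and R. King, Phys. Rev. Lett. **135**, 030602 (2025).
14. L. Gross, Amer. J. Math. **97**, 1061 (1975).
15. A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974); G. E. Murphy, J. Algebra **69**, 287 (1981).
16. C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962); J. S. Bell, Phys. Lett. **2**, 116 (1962).
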